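\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}\newcommand{\fd}{\mathfrak d}\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}\newcommand{\fs}{\mathfrak s}\newcommand{\fa}{\mathfrak a}
\newcommand{\bC}{\mathbb C}\newcommand{\bK}{\mathbb K}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}\newcommand{\cT}{\mathcal T}
\newcommand{\uu}{[\![u]\!]}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\res}{res}\DeclareMathOperator{\rad}{rad}

\title{Which Lie algebras admit dynamical $r$-matrices in higher genus?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quadratic Lie algebra admits a skew-symmetric dynamical $r$-matrix on a curve of genus $g\ge2$ if and only if it has no simple ideal. The obstruction holds over every finite-dimensional Poisson base and extends to polynomial Lax brackets of any degree. It rules out Sklyanin brackets in higher genus and shows that the $r$-matrix of the Hitchin system has the least possible number of dynamical variables.
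\end{abstract}

\maketitle

\section{Introduction}

Belavin and Drinfeld showed that non-degenerate $r$-matrices of a simple Lie algebra $\fg$ are rational, trigonometric or elliptic \cite{BD}. The sheaf-theoretic approach of \cite{BG,Ab21} explains this by a bound on the genus of the curve of spectral parameters. Etingof and Varchenko reached the same three types for dynamical $r$-matrices depending on a point of a Cartan subalgebra \cite{EV}.

Hitchin systems are not subject to this bound. Felder constructed a dynamical $r$-matrix on the moduli space of $G$-bundles over any curve \cite{Fe}, and Abedin proved that it governs the Poisson bracket of the Hitchin system \cite{Ab24}. This $r$-matrix is not skew-symmetric. Abedin and Niu turned it into a skew-symmetric one for the cotangent Lie algebra $T^*\fg=\fg\ltimes\fg^*$ and quantized the result \cite{AN}; see also \cite{Spin}. Citing \cite{EV}, they expect that $\fg$ itself admits no skew-symmetric solution beyond genus one. Four-dimensional Chern--Simons theory points the same way, since it needs a one-form without zeros \cite{CWY}.

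The classification in \cite{EV} does not decide this question, because in higher genus both the dynamical variables and their coupling to the Lie algebra are more general. It is also natural to ask whether $T^*\fg$ is an isolated exception. This paper answers both questions.

\subsection*{Results}
Let $X$ be a smooth complex projective curve of genus $g$. A \emph{quadratic} Lie algebra is a finite-dimensional Lie algebra $\fd$ with a non-degenerate invariant symmetric form. We write $\gamma$ for its Casimir tensor. We study skew-symmetric solutions of
\begin{equation}\label{eq:DYBE}
\begin{split}
&[r^{(12)},r^{(13)}]+[r^{(12)},r^{(23)}]+[r^{(13)},r^{(23)}]\\
&\qquad=\sum_{\alpha=1}^m\left(\omega_\alpha^{(1)}\partial_\alpha r^{(23)}-\omega_\alpha^{(2)}\partial_\alpha r^{(13)}+\omega_\alpha^{(3)}\partial_\alpha r^{(12)}\right),
\end{split}
\end{equation}
together with the accompanying weight conditions listed in Section \ref{sec:def}. The $m$ dynamical variables may carry any Poisson structure. The elements $\omega_\alpha$ may depend on these variables and on the spectral parameter. We say that $\fd$ \emph{admits a dynamical $r$-matrix on $X$} if some $\fd$-valued solution has as residue on the diagonal $\gamma$ times a non-zero rational vector field.

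\medskip\noindent\textbf{Main Theorem.} \emph{Let $g\ge2$ and let $\fd$ be a quadratic Lie algebra.}
\begin{enumerate}
\item \emph{$\fd$ admits a dynamical $r$-matrix on $X$ if and only if $\fd$ has no simple ideal.}
\item \emph{Any such $r$-matrix has at least $(g-1)\dim(\fd/\rad\fd)$ dynamical variables.}
\item \emph{This bound is attained for $T^*\fg$, and for every double extension of an abelian Lie algebra by a semisimple one.}
\end{enumerate}

\medskip
Part (1) proves the expectation of \cite{AN} and shows that simple ideals are the only obstruction. It gives $r$-matrices on every curve for all solvable quadratic Lie algebras and for all Takiff algebras $\fg[t]/(t^n)$ with $n\ge2$.

The obstruction is proved for an arbitrary Lie algebra, possibly infinite-dimensional, and with no condition on the residue (Theorem \ref{thm:obstruction}). For the Lie algebra of polynomial vector fields, it constrains Poisson brackets of Lax matrices of any degree (Corollary \ref{cor:lax}). In genus $g\ge2$, no such bracket has the singularity of the Sklyanin bracket. Any bracket with the singularity of the Hitchin bracket needs $(g-1)\dim\fg$ dynamical variables, which is the number used in \cite{Fe,Ab24}.

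The results have the following limits. The new $r$-matrices are formal in the dynamical variables, as in \cite{AN}, and we do not quantize them. We classify the Lie algebras and not the individual solutions. Finally, the diagonal is required to be the only polar curve of $r$ that is not a fibre of a projection. Some such condition is necessary, since one can pull back Yang's $r$-matrix along a map $X\to\mathbb P^1$.

Several ideas are borrowed. Bounding the genus through the degree of a sheaf of Lie algebras goes back to the non-dynamical case \cite{BG,Ab21}. The construction combines the loop group method of \cite{Fe,Ab24} with the description of dynamical $r$-matrices by Dirac structures \cite{LX}. Lemma \ref{lem:grading} is a form of the double extension theory of \cite{MR}. Dynamical $r$-matrices over Poisson bases appear in \cite{DM}.

\subsection*{Structure}
Section \ref{ch:def} sets up the equations. Section \ref{ch:obstruction} attaches a sheaf of Lie algebras to any solution and derives the obstruction. Section \ref{ch:construction} constructs solutions. Section \ref{ch:consequences} proves the Main Theorem and treats Lax brackets. Appendix \ref{sec:not} collects the notation.

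\section{Dynamical $r$-matrices on a curve}\label{ch:def}

\subsection{The equations}\label{sec:def}
Put $\bK=\bC(X)$, $u=(u_1,\dots,u_m)$ and $\partial_\alpha=\partial/\partial u_\alpha$. Let $\fl$ be any complex Lie algebra. Tensor products are algebraic. A \emph{dynamical $r$-matrix} on $X$ with values in $\fl$ consists of
\[
\pi_{\alpha\beta}=-\pi_{\beta\alpha}\in\bC\uu,\qquad \omega_\alpha\in(\fl\otimes\bK)\uu,\qquad r\in(\fl\otimes\fl\otimes\bC(X\times X))\uu
\]
with the following properties.
\begin{itemize}
\item $r^{(21)}(y,x)=-r(x,y)$.
\item There is a finite set $D\subset X$ such that the $u$-coefficients of $\omega_\alpha$ are regular on $X\setminus D$. Those of $r$ are regular on $(X\setminus D)^2$, except for at most a simple pole on the diagonal.
\item $\pi$ is a Poisson structure, \eqref{eq:DYBE} holds, and
\begin{align}
[\omega_\alpha,\omega_\beta]&=\sum_\mu\left(\omega_\mu\partial_\mu\pi_{\alpha\beta}-\pi_{\alpha\mu}\partial_\mu\omega_\beta+\pi_{\beta\mu}\partial_\mu\omega_\alpha\right),\label{eq:w1}\\
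[r^{(12)},\omega_\alpha^{(1)}+\omega_\alpha^{(2)}]&=\sum_\mu\left(\pi_{\alpha\mu}\partial_\mu r^{(12)}+\omega_\mu^{(1)}\partial_\mu\omega_\alpha^{(2)}-\omega_\mu^{(2)}\partial_\mu\omega_\alpha^{(1)}\right).\label{eq:w2}
\end{align}
\end{itemize}
The $i$-th tensor factor is evaluated at the $i$-th point of $X$. For constant $\omega_\alpha$ and $\pi=0$, equations \eqref{eq:w1} and \eqref{eq:w2} say that the $\omega_\alpha$ commute and that $r$ has weight zero. Holomorphic or algebraic solutions are included by Taylor expansion at a general point, even when their poles move with $u$.

\subsection{Covectors}\label{sec:covectors}
A \emph{covector} is a sum $\xi=\theta+\sum_{y\in Y}\eta_y$, where $\theta=\sum\theta_\alpha du_\alpha$ has constant coefficients, $Y\subset X\setminus D$ is finite, and $\eta_y\in\fl^*$. We say that $\xi$ is supported in $Y$. For an $\fl$-valued function $f$ that is regular on $Y$, put $\xi(f)=\sum_y\eta_y(f(y))$. Define
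\begin{equation}\label{eq:tw}
\begin{split}
t_\xi&=\sum_\beta\Big(\sum_\alpha\theta_\alpha\pi_{\alpha\beta}-\xi(\omega_\beta)\Big)\partial_\beta,\\
w_\xi(x)&=\sum_\alpha\theta_\alpha\omega_\alpha(x)+\sum_{y\in Y}(\eta_y\otimes1)r(y,x).
\end{split}
\end{equation}
For covectors with disjoint supports, the pairing
\begin{equation}\label{eq:Pi}
\Pi(\xi,\xi')=\theta'(t_\xi)+\xi'(w_\xi)
\end{equation}
is skew-symmetric. The equations of Section \ref{sec:def} are together equivalent to
\begin{equation}\label{eq:J}
\sum_{\rm cyc}\Big(t_{\xi_1}\Pi(\xi_2,\xi_3)+\xi_3([w_{\xi_1},w_{\xi_2}])\Big)=0
\end{equation}
for all covectors with pairwise disjoint supports. Indeed, \eqref{eq:J} is trilinear. Inserting three, two, one or no covectors $du_\alpha$, with the others supported at single points, gives the Jacobi identity for $\pi$, \eqref{eq:w1}, \eqref{eq:w2} and \eqref{eq:DYBE} respectively.

\subsection{The residue}\label{sec:residue}
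In a local coordinate $z$, write
\[
r(x,y)|_{u=0}=\frac{\Gamma_0(x)}{z(x)-z(y)}+\text{regular}.
\]
Then $\Gamma=\Gamma_0\partial_z$ is a symmetric tensor in $\fl\otimes\fl$ with coefficients in the rational vector fields on $X$. The \emph{residue algebra} $\fd_r\subseteq\fl\otimes\bK$ is the finite-dimensional $\bK$-space spanned by the contractions $\Gamma_0(\eta)=(\eta\otimes1)\Gamma_0$, $\eta\in\fl^*$. At $u=0$,
\begin{equation}\label{eq:polar}
w_\xi=-\frac{\Gamma_0(\eta_y)}{z-z(y)}+\text{regular}\qquad\text{near each }y\in Y.
\end{equation}

\subsection{Polynomial Lax brackets}\label{sec:lax}
Let $L(x)$ take values in a finite-dimensional vector space $V$. Consider skew-symmetric brackets
\begin{equation}\label{eq:lax}
\begin{gathered}
\{u_\alpha,u_\beta\}=\pi_{\alpha\beta}(u),\qquad\{u_\alpha,L(x)\}=\omega_\alpha(u,x;L(x)),\\
\{L(x)\otimes L(y)\}=r(u,x,y;L(x),L(y)),
\end{gathered}
\end{equation}
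which are polynomial in the values of $L$ and have poles as in Section \ref{sec:def}. Then $\omega_\alpha$ and $r$ take values in $\fl$ and $\fl\otimes\fl$, where $\fl$ is the Lie algebra of polynomial vector fields on $V$.

We call \eqref{eq:lax} a \emph{polynomial Lax bracket} if the Jacobi identity holds for the $u_\alpha$ and the values of $L$ at distinct points, regarded as independent variables. The Jacobiator of three such functions is the left side of \eqref{eq:J} evaluated on their differentials, and these differentials separate $\fl$. So polynomial Lax brackets are exactly the dynamical $r$-matrices with values in $\fl$.

\section{The obstruction}\label{ch:obstruction}

\subsection{Theorem (Restrictions in higher genus)}\label{thm:obstruction}
\emph{For every dynamical $r$-matrix on $X$ with values in any Lie algebra, $\fd_r$ is a Lie subalgebra of $\fl\otimes\bK$, and $\Gamma$ is the inverse of an invariant form on it. If $g\ge2$, then:}
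\begin{enumerate}
\item \emph{$\fd_r\otimes_\bK\overline\bK$ has no simple ideal;}
\item \emph{$m-\operatorname{rk}\pi(0)\ge(g-1)\dim_\bK\fs$, where $\fs=\fd_r/\rad\fd_r$;}
\item \emph{if $m=(g-1)\dim_\bK\fs$, then $\fs$ is the generic fibre of a bundle $\cS$ of semisimple Lie algebras on $X$ with $H^0(\cS)=0$, and the tangent space of the dynamical base at $0$ is canonically $H^1(\cS)$.}
\end{enumerate}

\subsection{Preparations}
In this section $t_\xi$ and $w_\xi$ denote their values at $u=0$. There are a finite-dimensional subspace $M\subseteq\fl$ and an effective divisor $D'$ supported in $D$ such that $w_\xi\in H^0(M\otimes\cO_X(D'+Y))$ for every $\xi$ supported in $Y$. Put
\[
N=\{\xi\mid t_\xi=0\},\qquad H=\{w_\theta\mid\theta\in\ker\pi(0)\}.
\]
The image of the skew matrix $\pi(0)$ is the annihilator of its kernel. Moreover, $\theta(t_\xi)=-\xi(w_\theta)$ for $\xi=\sum\eta_y$. Hence:
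\begin{equation}\label{eq:complete}
\begin{gathered}
\xi=\textstyle\sum\eta_y\text{ satisfies }\theta_0+\xi\in N\text{ for some }\theta_0\\
\text{if and only if }\xi(H)=0.
\end{gathered}
\end{equation}

\subsubsection{Lemma}\label{lem:bracket}
\emph{Let $\xi,\xi'\in N$ have disjoint supports $Y,Y'$. Then $[w_\xi,w_{\xi'}]=w_\zeta$ for some $\zeta\in N$ supported in $Y\cup Y'$. Its component at $y\in Y$ is $\eta_y\circ\ad w_{\xi'}(y)$.}

\subsubsection{Proof of Lemma \ref{lem:bracket}}
Let $\zeta$ have the stated components on $Y$, the components $-\eta'_{y'}\circ\ad w_\xi(y')$ on $Y'$, and the $du$-part $d\Pi(\xi,\xi')|_{u=0}$. Take $\xi''$ supported away from $Y\cup Y'$. Since $t_\xi=t_{\xi'}=0$, equation \eqref{eq:J} at $u=0$ reads
\[
\xi''([w_\xi,w_{\xi'}])=-\Pi(\xi'',\zeta)=\theta''(t_\zeta)+\xi''(w_\zeta).
\]
Choosing $\xi''=\theta''$ gives $t_\zeta=0$. Choosing $\xi''$ supported at a general point gives $[w_\xi,w_{\xi'}]=w_\zeta$.\qed

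\subsubsection{Moving supports}\label{sec:moving}
Fix $q\in X$, an integer $k\ge 0$ and a finite set $Z\ni q$. Let $\xi$ be a covector whose support avoids $q$. We claim that there is a covector $\tilde\xi$ with support disjoint from $Z$ such that
\[
t_{\tilde\xi}=t_\xi,\qquad w_{\tilde\xi}\equiv w_\xi\mod M\otimes\mathfrak m_q^k.
\]
Indeed, for a covector $\eta$ placed at $y$, the pair $(t,\,w\bmod M\otimes\mathfrak m_q^k)$ lies in a fixed finite-dimensional space. It depends regularly on $y\in X\setminus(D\cup\{q\})$. Omitting finitely many $y$ therefore does not change the span of these pairs.

In particular, any $\eta\in\fl^*$ and any $y\notin D$ occur as a component of some $\xi\in N$ whose remaining support avoids a prescribed finite set.

\subsubsection{The sheaf $\cA$}\label{sec:sheaf}
For $q\in X$, let $\cA_q$ be the $\cO_{X,q}$-span of all $w_\xi$ with $\xi\in N$ and $q$ outside the support of $\xi$. It is contained in $M\otimes\cO_X(D')_q$ and hence is finitely generated. Submodules of a finitely generated $\cO_{X,q}$-module are $\mathfrak m_q$-adically closed. So Section \ref{sec:moving} shows that $\cA_q$ is already spanned using supports that avoid any given finite set. This has two consequences.

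First, the $\bK$-span $\fh$ of $\cA_q$ does not depend on $q$, and it contains $w_\xi$ for all $\xi\in N$. Second, $\cA_q$ has two finite generating sets with disjoint supports. By Lemma \ref{lem:bracket} it is closed under the bracket.

A basis of $\fh$ consisting of elements $w_\xi$ shows that $\cA_q=\fh\cap(M\otimes\cO_{X,q})$ for almost all $q$. Thus the $\cA_q$ are the stalks of a locally free sheaf of Lie algebras $\cA$ with generic fibre $\fh$. Enlarge $D$ so that this equality holds for all $q\notin D$. This does not change $\cA$. Then
\begin{equation}\label{eq:sections}
w_\xi\in H^0(\cA(Y))\quad\text{for all }\xi\in N\text{ supported in }Y.
\end{equation}
In particular, $H\subseteq H^0(\cA)$.

\subsubsection{Invariance of the residue}\label{sec:invariance}
By \eqref{eq:polar}, \eqref{eq:sections} and Section \ref{sec:moving}, $\Gamma_0(\eta)$ lies in the fibre of $\cA$ at every $y\notin D$. So $\fd_r\subseteq\fh$. Comparing polar parts at $y$ in Lemma \ref{lem:bracket} gives
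\[
[\Gamma_0(\eta),w_{\xi'}(y)]=\Gamma_0(\eta\circ\ad w_{\xi'}(y))
\]
for all $\eta\in\fl^*$, all $\xi'\in N$ and general $y$. Hence $\Gamma$ is $\fh$-invariant. It follows that $\fd_r$ is an ideal of $\fh$ and that $\Gamma$ is the inverse of an invariant form on $\fd_r$.

The next lemma says that $\Gamma$ has no poles relative to $\cA$, even at the points of $D$.

\subsubsection{Lemma}\label{lem:integral}
\emph{Contraction with $\Gamma$ maps $\cA^*\otimes\Omega_X$ into $\cA$, and it maps $H^0(\cA^*\otimes\Omega_X)$ into $H$.}

\subsubsection{Proof of Lemma \ref{lem:integral}}
Let $Y\subset X\setminus D$ be finite and let $s\in H^0(\cA^*\otimes\Omega_X(Y))$. For $y\in Y$, extend the functional $\res_ys$ on the fibre $\cA|_y\subseteq M$ to some $\eta_y\in\fl^*$. By the residue theorem, $\sum\eta_y$ annihilates $H$. By \eqref{eq:complete}, there is a covector $\xi=\theta_0+\sum\eta_y$ in $N$. If $Y$ is empty, we take $\xi=0$.

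Let $\xi'\in N$ be supported in a set $Y'$ disjoint from $Y$. The one-form $s(w_{\xi'})$ has poles only on $Y\cup Y'$. Skew-symmetry of $\Pi$, the residue theorem and \eqref{eq:polar} give
\[
\xi'(w_\xi)=-\xi(w_{\xi'})=-\sum_{y\in Y}\res_ys(w_{\xi'})=\sum_{y'\in Y'}\res_{y'}s(w_{\xi'})=-\xi'(\Gamma(s)).
\]
By \eqref{eq:complete}, the function $w_\xi+\Gamma(s)$ is therefore annihilated by every finite sum of evaluations outside $D\cup Y$ that annihilates $H$. These evaluations separate $\fl\otimes\bK$-valued functions regular there, and $H$ is finite-dimensional. So $w_\xi+\Gamma(s)\in H$.

For empty $Y$ this is the second claim. In general it gives $\Gamma(s)\in H^0(\cA(Y))$. The first claim follows on choosing $Y$ so large that $\cA^*\otimes\Omega_X(Y)$ is globally generated.\qed

\subsection{Proof of Theorem \ref{thm:obstruction}}
The first assertion was proved in Section \ref{sec:invariance}. Assume $g\ge2$.

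\subsubsection{Simple ideals}
By Lemma \ref{lem:integral}, $\Gamma$ is a global section of $\cA\otimes\cA\otimes T_X$. Write $\Gamma=\sum a_i\otimes b_i$ locally. Since $\cA$ is closed under the bracket, the Casimir operator $C=\sum\ad a_i\,\ad b_i$ is a global section of $\operatorname{End}(\cA)\otimes T_X$. Thus
\[
\operatorname{tr}C^k\in H^0(T_X^{\otimes k})=0\qquad\text{for all }k\ge1,
\]
and $C$ is nilpotent.

A simple ideal of $\fd_r\otimes\overline\bK$ would be an orthogonal direct summand. The form on it would be a non-zero multiple of its Killing form, so $C$ would act on it by a non-zero scalar. This proves (1).

\subsubsection{The number of dynamical variables}
The radical of $\fd_r$ is stable under derivations, so $\fh$ acts on $\fs$ by derivations. These are inner. We obtain a homomorphism $\fh\to\fs$ extending the projection $\fd_r\to\fs$. Let $\cS$ be the image of $\cA$. Its Killing form is an injective map $\cS\to\cS^*$, so $\deg\cS\le0$.

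The kernel of contraction with $\Gamma$ on $\fh^*$ is the annihilator of $\fd_r$. It meets $\fs^*$ trivially. By Lemma \ref{lem:integral}, $\Gamma$ therefore embeds $H^0(\cS^*\otimes\Omega_X)$ into $H$. Serre duality and Riemann--Roch give
\[
m-\operatorname{rk}\pi(0)\ \ge\ \dim H\ \ge\ h^1(\cS)\ =\ h^0(\cS)-\deg\cS+(g-1)\dim_\bK\fs.
\]
This proves (2).

If $m=(g-1)\dim_\bK\fs$, then $\pi(0)=0$, $h^0(\cS)=0$ and $\deg\cS=0$. The Killing form of $\cS$ is then non-degenerate on every fibre. The maps $\theta\mapsto w_\theta$ and $\Gamma$ identify both the cotangent space at $u=0$ and $H^0(\cS^*\otimes\Omega_X)$ with $H$. Dualizing proves (3).\qed

\section{The construction}\label{ch:construction}

\subsection{Lagrangian orders}
Let $\fd$ be a complex quadratic Lie algebra with form $(\cdot,\cdot)$, and let $\nu$ be a non-zero rational one-form on $X$. Put $\langle a,b\rangle=(a,b)\nu$ for $a,b\in\fd\otimes\bK$. A \emph{Lagrangian order} is a locally free sheaf of Lie algebras $\cA$ with generic fibre $\fd\otimes\bK$ such that $\langle\cdot,\cdot\rangle$ induces an isomorphism $\cA\cong\cA^*\otimes\Omega_X$.

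\subsubsection{Lemma}\label{lem:grading}
\emph{If $\fd$ has no simple ideal, there is a vector space decomposition $\fd=\bigoplus_{i\in\mathbb Z}\fd_i$ such that $(\fd_i,\fd_j)=0$ unless $i+j=0$, and $([\fd_i,\fd_j],\fd_k)=0$ unless $i+j+k\ge1$.}

\subsubsection{Proof of Lemma \ref{lem:grading}}
We use induction on the dimension. Suppose first that $\fd$ has no non-zero isotropic ideal. Then $J\cap J^\perp=0$ for every ideal $J$, so $\fd$ is a direct sum of simple and one-dimensional ideals. Hence $\fd$ is abelian, and we put $\fd=\fd_0$.

Otherwise, let $I\ne0$ be an isotropic ideal. Invariance gives $[I,I^\perp]=0$, and $\fa=I^\perp/I$ is a quadratic Lie algebra. It has no simple ideal. Indeed, a simple ideal of $\fa$ is perfect and hence stable under derivations. Its preimage $J\subseteq I^\perp$ is therefore an ideal of $\fd$. Since $J$ is a central extension of a simple Lie algebra, $[J,J]$ would be a simple ideal of $\fd$.

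Write $\fd=I\oplus\fa\oplus I'$ as vector spaces, with $I'$ isotropic and $\fa$ orthogonal to $I\oplus I'$. By induction, $\fa$ has a decomposition as required, with degrees in some interval $[-n,n]$. Put $I'$ in degree $2n+1$ and $I$ in degree $-2n-1$.

Consider a homogeneous triple on which the alternating form $([\cdot,\cdot],\cdot)$ does not vanish. If all three entries lie in $\fa$, the total degree is positive by induction. If one lies in $I$, the other two lie in $I'$, and the total degree is $2n+1$. In the remaining case one entry lies in $I'$ and none in $I$, so the total degree is at least $1$.\qed

\subsubsection{Proposition}\label{prop:orders}
\emph{If $g\le1$, or if $\fd$ has no simple ideal, then a Lagrangian order exists for a suitable $\nu$.}

\subsubsection{Proof of Proposition \ref{prop:orders}}
A rational section of a theta characteristic gives a form $\nu$ with divisor $2Z$. If $g\le1$, we can choose $Z\le0$ and take $\cA=\fd\otimes\cO_X(Z)$.

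If $\fd$ has no simple ideal, choose an effective divisor $E\ge Z$ and put
\[
\cA=\bigoplus_i\fd_i\otimes\cO_X(Z-iE),
\]
using Lemma \ref{lem:grading}. This sheaf is self-dual, because $\cO_X(2Z)\nu=\Omega_X$. It is therefore closed under the bracket as soon as $\langle[\cA,\cA],\cA\rangle\subseteq\Omega_X$. This holds because $3Z-(i+j+k)E\le2Z$ whenever $i+j+k\ge1$.\qed

\subsection{Theorem (The $r$-matrix of a Lagrangian order)}\label{thm:construction}
\emph{For every Lagrangian order $\cA$ there is a dynamical $r$-matrix on $X$ with values in $\fd$, with residue $\gamma/\nu$ and with $m=h^0(\cA)$ dynamical variables.}

\subsection{Proof of Theorem \ref{thm:construction}}

\subsubsection{A transversal family of lattices}
Choose a non-empty finite set $D$ outside which $\cA=\fd\otimes\cO_X$ and $\nu$ has no zeros or poles. Put $X^\circ=X\setminus D$ and
\[
L\fd=\bigoplus_{q\in D}\fd\otimes\widehat\bK_q,\qquad B(a,b)=\sum_{q\in D}\res_q\langle a,b\rangle,\qquad\Lambda_0=\bigoplus_{q\in D}\widehat\cA_q.
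\]
Then $\Lambda_0$ is an open isotropic subalgebra of $L\fd$. The form $B$ induces Serre duality between $H^0(\cA)$ and
\[
H^1(\cA)=L\fd/(\Lambda_0+\fd\otimes\cO(X^\circ)).
\]
Choose $b_1,\dots,b_m\in L\fd$ whose classes form a basis of $H^1(\cA)$. With $b=\sum u_\alpha b_\alpha$, define
\[
\sigma=\exp(-\ad b),\qquad A=\sum_{k\ge0}\frac{(-\ad b)^k\,db}{(k+1)!},\qquad\Lambda=\sigma(\Lambda_0\uu).
\]
Let $T$ and $T^*$ be the modules of formal vector fields and one-forms in $u$. The form $A$ is the Maurer--Cartan form of $\exp(b)$. So $A(\partial_\alpha)|_{u=0}=b_\alpha$, and for $t,t'\in T$,
\begin{equation}\label{eq:flat}
tA(t')-t'A(t)+[A(t),A(t')]=A([t,t']).
\end{equation}
The subalgebra $\Lambda\subset L\fd\uu$ is isotropic and is stable under $t+\ad A(t)$.

The three-form $\chi(t,t',t'')=B([A(t),A(t')],A(t''))$ is closed, by \eqref{eq:flat} and the Jacobi identity. By the formal Poincar\'e lemma, there is a two-form $\varpi$ with $d\varpi=\frac12\chi$.

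\subsubsection{A Dirac structure}\label{sec:dirac}
Equip $T\oplus T^*\oplus L\fd\uu$ with the pairing $\theta(t')+\theta'(t)+B(a,a')$. For elements $e_i=(t_i,\theta_i,a_i)$, put
\begin{equation}\label{eq:T}
\cT(e_1,e_2,e_3)=B([a_1,a_2],a_3)+\sum_{\rm cyc}\Big(t_1(\theta_2(t_3))+\theta_3([t_1,t_2])+B(t_1a_2,a_3)\Big).
\end{equation}
On an isotropic submodule, $\cT$ is alternating and $\bC\uu$-trilinear. Indeed, the defect in either property is a sum of pairings of the $e_i$, or of their derivatives.

Let $\cD$ consist of the elements $e(t,\lambda)=(t,\theta,A(t)+\lambda)$ with $t\in T$, $\lambda\in\Lambda$ and
\[
\theta(t')=-B(A(t'),\lambda)-\tfrac12B(A(t'),A(t))+\varpi(t,t').
\]
This module is isotropic. We claim that $\cT$ vanishes on it. Write $e_t=e(t,0)$ and $e_\lambda=e(0,\lambda)$. Then
\begin{align*}
\cT(e_\lambda,e_{\lambda'},e_{\lambda''})&=B([\lambda,\lambda'],\lambda'')=0,\\
\cT(e_t,e_\lambda,e_{\lambda'})&=B(t\lambda+[A(t),\lambda],\lambda')=0,\\
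\cT(e_t,e_{t'},e_\lambda)&=B\big([A(t),A(t')]+tA(t')-t'A(t)-A([t,t']),\lambda\big)=0.
\end{align*}
For three coordinate fields $t_i$ and $A_i=A(t_i)$, equation \eqref{eq:flat} gives
\[
\cT(e_{t_1},e_{t_2},e_{t_3})=\chi+d\varpi+\tfrac12\sum_{\rm cyc}B(t_1A_2-t_2A_1,A_3)=d\varpi-\tfrac12\chi=0,
\]
where the three-forms are evaluated on $(t_1,t_2,t_3)$. This proves the claim.

\subsubsection{Solving for $t_\xi$ and $w_\xi$}
Let $\xi=\theta+\sum_{y\in Y}\eta_y$ be a covector. We claim that there is a unique pair
\[
(t_\xi,w_\xi)\in T\oplus H^0(X^\circ,\fd\otimes\cO_X(Y))\uu
\]
such that $(t_\xi,\theta,w_\xi)\in\cD$ and $w_\xi$ has the $u$-independent polar parts \eqref{eq:polar} for $\Gamma=\gamma/\nu$. Here $w_\xi$ is regarded as an element of $L\fd\uu$ by expansion at $D$.

These conditions prescribe the polar parts of $w$ on $Y$ and the value of
\[
\Phi(t,w)=\Big(\sigma^{-1}(w-A(t)),\ -B(A,w)+\tfrac12B(A,A(t))+\varpi(t,\cdot)\Big)
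\]
in $(L\fd/\Lambda_0)\uu\oplus T^*$, namely $\Phi(t,w)=(0,\theta)$. Since $X^\circ$ is affine, the polar parts can be realized. So it suffices to show that $\Phi$ is bijective on $T\oplus(\fd\otimes\cO(X^\circ))\uu$, and this can be checked at $u=0$.

At $u=0$, the first component is onto because the $b_\alpha$ span $H^1(\cA)$. Its kernel consists of the pairs $(0,w)$ with $w\in H^0(\cA)$, because the classes of the $b_\alpha$ are independent. On this kernel the second component is $w\mapsto-\sum B(b_\alpha,w)du_\alpha$, which is bijective by Serre duality. The claim follows. By uniqueness, $(t_\xi,w_\xi)$ is linear in $\xi$.

\subsubsection{The tensors}
Define $\Pi$ by \eqref{eq:Pi}. For $f$ regular at $y$, we have $\res_y\langle w_\xi,f\rangle=-\eta_y(f(y))$. For disjoint supports, the residue theorem therefore gives
\[
B(w_\xi,w_{\xi'})=\xi(w_{\xi'})+\xi'(w_\xi).
\]
So the isotropy of $\cD$ says that $\Pi$ is skew-symmetric.

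Put $\pi_{\alpha\beta}=\Pi(du_\alpha,du_\beta)$ and $\omega_\alpha=w_{du_\alpha}$. Define $(\eta\otimes1)r(y,x)$ to be $w_\xi(x)$ for the covector $\xi$ given by $\eta$ at $y$. Then $r$ is skew-symmetric and \eqref{eq:tw} holds.

We check that $r$ has the required dependence on $y$. Since $X^\circ\times X^\circ$ is affine, it carries a function $k(y,x)$ that is regular except for a simple pole on the diagonal with residue $1/\nu$. Put $w^0=(\eta\otimes1)\gamma\,k(y,\cdot)$. Then
\[
(t_\xi,w_\xi-w^0)=-\Phi^{-1}\big(\Phi(0,w^0)\big),
\]
where $\Phi^{-1}$ is the inverse found above. To each order in $u$, the element $\Phi(0,w^0)$ depends linearly on finitely many Laurent coefficients of $k(y,\cdot)$ at $D$. These coefficients are regular functions of $y\in X^\circ$. Hence
\[
r\in\gamma k+(\fd\otimes\fd\otimes\cO(X^\circ\times X^\circ))\uu.
\]
This gives the pole condition and the residue.

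\subsubsection{The Yang--Baxter equation}
Take three covectors $\xi_i$ with pairwise disjoint supports, and let $e_i=(t_i,\theta_i,w_i)\in\cD$ be the corresponding elements. Since the $\theta_i$ are constant,
\[
\sum_{\rm cyc}\big(t_1(\theta_2(t_3))+\theta_3([t_1,t_2])\big)=\sum_{\rm cyc}t_1(\theta_3(t_2)).
\]
The polar parts of $w_2$ on $X^\circ$ do not depend on $u$, so $t_1w_2$ is regular on $X^\circ$. The residue theorem and invariance of the form give
\[
B(t_1w_2,w_3)=t_1(\xi_3(w_2)),\qquad B([w_1,w_2],w_3)=\sum_{\rm cyc}\xi_3([w_1,w_2]).
\]
Thus $\cT(e_1,e_2,e_3)$ equals the left side of \eqref{eq:J}. It vanishes by Section \ref{sec:dirac}.\qed

\section{The classification and Hitchin systems}\label{ch:consequences}

\subsection{Proof of the Main Theorem}\label{sec:mainproof}
If the residue of $r$ is $\gamma$ times a non-zero vector field, then $\fd_r=\fd\otimes\bK$. Theorem \ref{thm:obstruction} gives the necessity in (1) and the bound (2). Proposition \ref{prop:orders} and Theorem \ref{thm:construction} give the sufficiency in (1). They also show that there is no restriction on $\fd$ when $g\le1$.

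For (3), let $\fg$ be semisimple and let $V$ be an orthogonal $\fg$-module, possibly zero. The double extension is $\fd=\fg\ltimes(V\oplus\fg^*)$, where $[v,v']\in\fg^*$ is the functional $a\mapsto(av,v')$. We have $\fd/\rad\fd=\fg$.

Let $G$ be the simply connected group with Lie algebra $\fg$. Choose a theta characteristic $\kappa$ without sections; one exists on every curve. For a $G$-bundle $P$, put
\[
\cA=\ad P\ \oplus\ (V_P\otimes\kappa)\ \oplus\ ((\ad P)^*\otimes\Omega_X).
\]
Rational trivializations of $P$ and $\kappa$ make this a Lagrangian order.

The condition $H^0(\ad P)=0$ holds for stable bundles. The condition $H^0(V_P\otimes\kappa)=0$ holds for the trivial bundle. Both are open, and the moduli stack of $G$-bundles is irreducible. So some $P$ satisfies both. For this $P$,
\[
h^0(\cA)=h^1(\ad P)=(g-1)\dim\fg,
\]
and Theorem \ref{thm:construction} applies.\qed

\subsection{Corollary (Lax brackets in higher genus)}\label{cor:lax}
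\emph{Let $g\ge2$. Let $\fg$ be a non-zero semisimple Lie algebra with Casimir tensor $\gamma$, and let $f$ be a non-zero rational vector field on $X$. Write $f=f_0\partial_z$ locally.}
\begin{enumerate}
\item \emph{Let $\fg\subseteq\mathfrak{sl}_n$ and let $L$ take values in $n\times n$ matrices. No polynomial Lax bracket, with any number of dynamical variables, has the Sklyanin singularity}
\[
\{L(x)\otimes L(y)\}=f_0(x)\frac{[\gamma,L(x)\otimes L(y)]}{z(x)-z(y)}+\text{regular}.
\]
\item \emph{Let $L$ take values in $\fg$. A polynomial Lax bracket with the Hitchin singularity}
\[
\{L(x)\otimes L(y)\}=f_0(x)\frac{[L(x)\otimes1+1\otimes L(y),\gamma]}{z(x)-z(y)}+\text{regular}
\]
\emph{has at least $(g-1)\dim\fg$ dynamical variables. This number is attained.}
\item \emph{The residue algebra of a non-dynamical polynomial Lax bracket is solvable.}
\end{enumerate}
The regular terms may be polynomials of any degree in $L(x)$ and $L(y)$.

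\subsection{Proof of Corollary \ref{cor:lax}}
By Section \ref{sec:lax}, we can apply Theorem \ref{thm:obstruction} to the Lie algebra of polynomial vector fields.

In (1), the residue algebra is spanned by the left and right multiplications by $\fg$. It is isomorphic to $(\fg\oplus\fg)\otimes\bK$, which has simple ideals.

In (2), write $\gamma=\sum I_j\otimes I_j$. The residue at $(a,b)\in\fg\times\fg$ is
\[
f\sum_j\big([a,I_j]\otimes I_j+I_j\otimes[b,I_j]\big).
\]
The residue algebra is spanned by the adjoint vector fields and the translations. It is $T^*\fg\otimes\bK$, so $\dim_\bK\fs=\dim\fg$, which gives the bound. For attainment, take $V=0$ in Section \ref{sec:mainproof}. In that case the construction works for any $\nu$, which we use to trivialize $\Omega_X$. Letting $T^*\fg$ act on $\fg$ by these vector fields, with $\nu=\pm1/f$, gives the required bracket.

Part (3) is the case $m=0$ of Theorem \ref{thm:obstruction}(2).\qed

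\medskip
The linear bracket of \cite{Ab24} has the singularity in (2), and its dynamical variables are the $(g-1)\dim\fg$ moduli of a $G$-bundle. Their number therefore cannot be lowered by any change of gauge that keeps the bracket of the form \eqref{eq:lax} with this singularity. By Theorem \ref{thm:obstruction}(3), the dynamical directions of any bracket attaining the bound are again the first-order deformations of a bundle of semisimple Lie algebras on $X$.

\appendix
\section{Notation}\label{sec:not}
\begin{itemize}
\item $X$ is a smooth complex projective curve of genus $g$, with function field $\bK$, tangent sheaf $T_X$ and canonical sheaf $\Omega_X$. The completion of $\bK$ at $q$ is $\widehat\bK_q$.
\item $\fl$ is an arbitrary Lie algebra, $\fd$ a quadratic one and $\fg$ a semisimple one. Simple Lie algebras are non-abelian.
\item $(\pi,\omega,r)$ is a dynamical $r$-matrix with $m$ dynamical variables, residue $\Gamma$ and residue algebra $\fd_r$.
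\item For a covector $\xi$, the elements $t_\xi$, $w_\xi$ and the pairing $\Pi$ are defined in \eqref{eq:tw} and \eqref{eq:Pi}.
\item $\cA$ is the sheaf of Section \ref{sec:sheaf} throughout Section \ref{ch:obstruction}, and a Lagrangian order from Section \ref{ch:construction} on.
\end{itemize}

\end{document}
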